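\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathsf{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Riemann-Hilbert Problem}
\numberwithin{equation}{section}

\begin{document}
\title{CUE derivative moments and Painlev\'e functions without steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bothner and Wei that expresses the limiting joint moments of a CUE characteristic polynomial and its derivative, for general exponents, through a $\sigma$-Painlev\'e III$'$ function defined by a Riemann-Hilbert problem. The three nonlinear steepest descent analyses of the original proof are replaced by an integration by parts, Montel's theorem and the two-constants theorem. The argument also proves that the limits exist, covers negative exponents of the derivative, and shows that the associated Hua-Pickrell random variable has a real analytic density.
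\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many averages over random matrix ensembles are Painlev\'e $\tau$-functions. To find out which Painlev\'e function survives in a scaling limit, and how it behaves at its singular points, one usually applies the Deift-Zhou method to a Riemann-Hilbert problem (RHP). This paper concerns an example in which much softer tools are enough.

Let $A$ be distributed according to the Haar probability measure $\mu_N$ on the unitary group $\mathbb U(N)$, with eigenangles $\theta_1,\ldots,\theta_N\in[0,2\pi)$. The real-valued version of its characteristic polynomial is
\[
V_A(\theta):=\prod_{j=1}^N\e^{\frac{\im}{2}(\theta+\pi-\theta_j)}\big(1-\e^{\im(\theta_j-\theta)}\big)=\prod_{j=1}^N2\sin\frac{\theta_j-\theta}{2}.
\]
For real $s>-\frac12$ and complex $h$ with $-\frac12<\Re h<s+\frac12$, we study
\begin{equation}\label{object}
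F_N(s,h):=\int_{\mathbb U(N)}|V_A(0)|^{2s-2h}|V_A'(0)|^{2h}\,\d\mu_N(A),\qquad F(s,h):=\lim_{N\to\infty}\frac{F_N(s,h)}{N^{s^2+2h}}.
\end{equation}

\subsection{Earlier work on $F(s,h)$}
Keating and Snaith \cite{KS} computed $F(s,0)$. Hughes \cite{Hughes} conjectured that the limit exists for general real exponents, as a model for the joint moments of Hardy's function. For integer exponents it was linked to $\sigma$-Painlev\'e III$'$ in \cite{FW06,Basor,Bailey}, and Winn \cite{W} treated integer $s$ with half-integer $h$. Assiotis, Keating and Warren \cite{AKW} proved convergence for real $0\le h<s+\frac12$ and expressed the limit as a moment of a random variable $\mathsf X(s)$ from \cite{BO,Qiu}. Assiotis, Bedert, Gunes and Soor \cite{ABGS} showed that the characteristic function of $\mathsf X(s)$ is a $\sigma$-Painlev\'e III$'$ $\tau$-function. Bothner and Wei \cite{BW} then identified the Painlev\'e function through an RHP and obtained a formula for $F(s,h)$ at general exponents. Their theorem is the starting point of \cite{DSW}; see \cite{BW2,ABKSW} for other ensembles.

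\subsection{The Painlev\'e representation of $F(s,h)$}
The following statement contains \cite[Theorem 1.1]{BW}.

\begin{theo}\label{main}
Let $s>-\frac12$ and $\beta>0$. RHP \ref{model} has a unique solution for every $x>0$. With $Q_1(x,s)$ as in \eqref{Qinf}, the function
\begin{equation}\label{vdef}
v(z)=v(z;s):=-\im\sqrt{\frac z\beta}\,Q_1^{21}\Big(2\sqrt{\frac z\beta},s\Big)+\frac1{16}-s^2-\frac z2
\end{equation}
is real analytic on $(0,\infty)$ and solves the $\sigma$-Painlev\'e \textnormal{III}$'$ equation
\begin{equation}\label{PIII}
(zv'')^2=\big(4(v')^2-1\big)\big(v+s^2-zv'\big)+s^2.
\end{equation}
Put $\phi(t):=\exp\big[\int_0^tv(z)\frac{\d z}{z}\big]$ for $t\geq0$. For all $h\in\mathbb C$ with $-\frac12<\Re h<s+\frac12$, the limit in \eqref{object} exists and
\begin{equation}\label{formula}
F(s,h)=\frac{G^2(1+s)}{G(1+2s)}\times\begin{cases}(-1)^h\phi^{(2h)}(0),&h\in\mathbb Z_{\ge0},\\[1ex]
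\displaystyle-\frac2\pi\sin(\pi h)\,\Gamma(2h-2M)\int_0^\infty\phi^{(2M+1)}(t)\frac{\d t}{t^{2h-2M}},&h\notin\mathbb Z_{\ge0}.\end{cases}
\end{equation}
Here $G$ is the Barnes function, $M:=\max\{0,\lfloor\Re h\rfloor\}$, and all integrals converge absolutely.
\end{theo}

The proof also gives the second main result of \cite{BW}, which answered a question from \cite{ABGS}.

\begin{cor}\label{density}
For every $s>-\frac12$, the law of $\mathsf X(s)$ has a bounded, real analytic density.
\end{cor}

\subsection{The approach}
For $z\ge0$ let $w_z(y):=y^s(y+z)^s$ and
\[
W_N(z):=\int_{(0,\infty)^N}\Delta(y)^2\prod_{j=1}^Nw_z(y_j)\e^{-y_j/N}\,\d y_j,\qquad u_N(z):=z\frac{\d}{\d z}\ln W_N(z),\qquad u_N(0):=0,
\]
where $\Delta$ is the Vandermonde determinant. By an identity of Winn, $F_N(s,h)$ is, up to normalisation, an absolute moment of a random variable with characteristic function $\e^{-|t|/2}W_N(|t|)/W_N(0)$. We shall need just two facts about $u_N$.

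\subsubsection{Bounds uniform in $N$}
These come from an integration by parts in $W_N$.

\begin{prop}\label{bounds}
Let $N\ge1$ and $z>0$. If $s\ge0$, then $0\le u_N(z)\le s\sqrt z$. If $-\frac12<s<0$, then $0\le-u_N(z)\le\frac32z^{1+2s}$ for $z\le1$ and $0\le -u_N(z)\le\sqrt z$ for $z\ge1$.
\end{prop}

\subsubsection{The large $N$-limit of $u_N(z)$}
We divide the orthogonal polynomial matrix of the weight $w_z(y)\e^{-y/N}$ by the one at $z=0$, which is built from Laguerre polynomials. The quotient is analytic off $[-z,0]$, including at infinity, so the soft edge never has to be examined. Montel's theorem then gives its convergence and the solvability of the model problem at once.

\begin{prop}\label{limit}
RHP \ref{model} has a unique solution for every $x>0$, and $u_N(z)-\frac z2\to v(z)$ as $N\to\infty$ for every $z>0$, with $v$ as in \eqref{vdef}.
\end{prop}

\subsubsection{Comparison with previous proofs}
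The proof in \cite{BW}, the only one known to us, carries out steepest descent analyses as $N\to\infty$, as $x\to\infty$ and as $x\downarrow0$, the last one to all orders. It obtains solvability from Fredholm theory and convergence of the moments from \cite{AKW}. None of this is used here. Apart from textbook material, we rely on the three facts (F1)--(F3) of Section \ref{prelim}, on which the original proof also rests, directly or through \cite{AKW}. We do not recover the rate of convergence or the expansions of $v$ found in \cite{BW}, which are not part of the theorem. On the other hand, the range $-\frac12<\Re h<0$ is left open in \cite{BW}; convergence for such real $h$ was expected in \cite{AKW}, and the case $s=0$ is in \cite{ABGS}.

Several ingredients are borrowed. The integration by parts is the usual loop equation, cf.\ \cite{J}. Matching a triangular local solution with a Bessel matrix on a circle is done for small $x$ in \cite[Section 5]{BW}, following \cite{XZ}, and the reduction of Painlev\'e RHPs to a circle is developed in \cite{CGL}. Lemma \ref{vanish} is a vanishing lemma of the standard kind, cf.\ \cite{Z} and \cite[Proposition A.2]{BW}. The passage from $\sigma$-Painlev\'e V to III$'$ by analytic convergence is from \cite{ABGS}, where Remark 1.3 also suggests using classical formul\ae\ for fractional moments, cf.\ \cite{vB}. The use of diagonal entries in Lemma \ref{conv} is from \cite{AKW}. Finally, the double scaling limit of $W_N$ for $s>0$ was studied earlier in \cite{CCF}.

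\medskip
\noindent\textbf{Notation.} Throughout, $s>-\frac12$ is fixed, $\omega:=\e^{2\pi\im s}$, $\sigma_3:=\operatorname{diag}(1,-1)$, and $\|\cdot\|$ is the operator norm. Powers are principal unless stated otherwise. Subscripts $\pm$ denote boundary values from the left and right of a contour, real intervals being oriented from left to right. We write $\mathcal C[f](\lambda):=\frac1{2\pi\im}\int_0^\infty\frac{f(y)}{y-\lambda}\d y$.

\section{Preliminary results and proof of Proposition \ref{bounds}}\label{prelim}

We have $V_A'(0)/V_A(0)=-\frac12\sum_jx_j$ with $x_j=\cot(\theta_j/2)$. Weyl's integration formula in these variables gives
\begin{equation}\label{reduce}
F_N(s,h)=F_N(s,0)\,N^{2h}\,\E|\Y_N|^{2h},\qquad\Y_N:=\frac1{2N}\sum_{j=1}^Nx_j,
\end{equation}
where $x\in\mathbb R^N$ has density proportional to $\Delta(x)^2\prod_j(1+x_j^2)^{-s-N}$. The law of $\Y_N$ is symmetric. We recall Winn's identity \cite[Proposition 3]{W} together with its short proof.

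\begin{lem}\label{winn}
For $t\ge0$ we have $\phi_N(t):=\E\,\e^{\im t\Y_N}=\e^{-t/2}\,W_N(t)/W_N(0)$.
\end{lem}
\begin{proof}
By Vandermonde's formula, $\Delta(x)^2\prod_j(1+x_j^2)^{-s-N}=\det[(1+\im x_j)^{-s-k}]\det[(1-\im x_j)^{-s-k}]$, with $1\le j,k\le N$. For $a,b\ge s+1$, Fourier inversion for the difference of two independent gamma variables gives
\[
\int_{\mathbb R}\frac{\e^{\im tx/(2N)}\,\d x}{(1+\im x)^a(1-\im x)^b}=\frac{2\pi(2N)^{1-a-b}}{\Gamma(a)\Gamma(b)}\,\e^{-t/(2N)}\int_0^\infty(y+t)^{a-1}y^{b-1}\e^{-y/N}\d y.
\]
Take the determinant over $a,b\in\{s+1,\ldots,s+N\}$ and apply Andr\'eief's identity on both sides. This shows that $\phi_N(t)$ is a constant multiple of $\e^{-t/2}W_N(t)$, and $\phi_N(0)=1$.
\end{proof}

We quote the following published results.
\begin{enumerate}
\item[(F1)] $F_N(s,0)/N^{s^2}\to G^2(1+s)/G(1+2s)$, a consequence of Selberg's integral \cite{KS}.
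\item[(F2)] The $x_j$ are the eigenvalues of a random Hermitian matrix each of whose diagonal entries has density proportional to $(1+x^2)^{-s-1}$. This goes back to Hua; see \cite[Section 3]{BO}.
\item[(F3)] The function $v_N(z):=z\phi_N'(z)/\phi_N(z)=u_N(z)-\frac z2$ solves, for $z>0$, the $\sigma$-Painlev\'e V equation
\[
(zv_N'')^2=\big(4(v_N')^2-1\big)\big(v_N+s^2-zv_N'\big)+s^2+\frac{2s}N(zv_N'-v_N)+\frac1{N^2}(zv_N'-v_N)^2.
\]
This is due to Forrester and Witte \cite{FW02}; the present normalisation is \cite[Proposition 2.1]{ABGS}.
\end{enumerate}

Let $\langle\cdot\rangle_z$ be the average with respect to the normalised integrand of $W_N(z)$, and put
\[
\xi_j:=\frac z{y_j+z}\in[0,1),\qquad S:=\sum_j\xi_j,\qquad S_2:=\sum_j\xi_j^2\le\min\{S,S^2\}.
\]
Then $u_N(z)=s\langle S\rangle_z$. If $f$ is smooth on $[0,\infty)$ with $f(0)=0$ and $f'$ bounded, integration by parts gives
\[
\bigg\langle\sum_{j,k}\frac{f(y_j)-f(y_k)}{y_j-y_k}+\sum_jf(y_j)\Big(\frac s{y_j}+\frac s{y_j+z}-\frac1N\Big)\bigg\rangle_z=0,
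\]
where the terms with $j=k$ mean $f'(y_j)$. There are no boundary terms because $s>-\frac12$. We use this for $f(y)=y$, and for $f(y)=zy/(y+z)$, whose difference quotient is $\xi_j\xi_k$. The results are
\begin{gather}
\Big\langle\sum\nolimits_jy_j\Big\rangle_z=N\big(N^2+2sN-u_N(z)\big),\label{loop1}\\
\Big\langle S^2+\Big(2s+\frac zN\Big)S-sS_2\Big\rangle_z=z.\label{loop2}
\end{gather}

\begin{proof}[Proof of Proposition \ref{bounds}]
If $s\ge0$, then \eqref{loop2} and $S_2\le S$ give $\langle S\rangle_z^2\le\langle S^2\rangle_z\le z$, as required.

Let $s<0$. Now \eqref{loop2} gives $\langle S\rangle_z^2\le z+\langle S\rangle_z$, so $\langle S\rangle_z\le1+\sqrt z$ and $0\le-u_N(z)\le\frac12(1+\sqrt z)$. This settles $z\ge1$. Next we differentiate $u_N=s\langle S\rangle_z$, using $z\partial_zS=S-S_2$, and find
\[
zu_N'-u_N+u_N^2=\big\langle s^2S^2+|s|S_2\big\rangle_z\le|s|\big\langle S^2-sS_2\big\rangle_z\le|s|(z-2u_N).
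\]
The first inequality holds because $(|s|-s^2)(S^2-S_2)\ge0$, and the second follows from \eqref{loop2}. Hence $(z^{-1-2s}u_N)'\le|s|z^{2|s|-1}$. Integration over $[z,1]$ yields $-z^{-1-2s}u_N(z)\le\frac12-u_N(1)\le\frac32$.
\end{proof}

\section{The large $N$-limit of $u_N(z)$}\label{largeN}

For $z\ge0$ put $d_z(\lambda):=(-\lambda)^{s/2}(-\lambda-z)^{s/2}$, $\lambda\in\mathbb C\setminus[-z,\infty)$. On $(0,\infty)$ we have $d_{z+}d_{z-}=w_z$ and $d_{z-}=\omega d_{z+}$. So, for a matrix or row vector function $X$ and on any subinterval of $(0,\infty)$,
\begin{equation}\label{jump}
X_+=X_-\begin{bmatrix}1&w_z\\0&1\end{bmatrix}\quad\Longleftrightarrow\quad(Xd_z^{\sigma_3})_+=(Xd_z^{\sigma_3})_-H,\qquad H:=\begin{bmatrix}\omega^{-1}&1\\0&\omega\end{bmatrix}.
\end{equation}

\subsection{A factorisation problem on an annulus}
Fix $z>0$. We use two explicit matrices with determinant one and jump $H$. The first is the Bessel matrix $B$ of \eqref{Bdef}, considered on $D_\infty:=\{|\lambda|>z\}$. The second, considered on $D_0:=\{|\lambda|<3z\}$, is
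\[
T(\lambda):=\begin{bmatrix}1&C(\lambda)\\0&1\end{bmatrix}d_z(\lambda)^{\sigma_3},\qquad C(\lambda):=\frac1{2\pi\im}\int_0^{3z}\frac{w_z(y)}{y-\lambda}\,\d y.
\]
To describe $C$ near $0$, let $\delta(\lambda):=\e^{-\im\pi s}\lambda^{s/2}(\lambda+z)^{s/2}$ for $|\lambda|<z$, with $\arg\lambda\in(0,2\pi)$ and the last factor principal. Let $c=c(\beta\lambda/z)$ be as in \eqref{cdef}. Since $c_+-\omega c_-=\omega$ on $(0,\infty)$, the function $c\delta^2$ has additive jump $w_z$ on $(0,z)$. It is also $\mathcal O(|\lambda|^{-1/2})$. Cauchy's formula in a slit disc therefore shows that
\begin{equation}\label{Clocal}
C-c\delta^2\ \text{ is analytic at }0.
\end{equation}

We look for matrices $Z$, analytic on $D_\infty\cup\{\infty\}$, and $E$, analytic on $D_0$, such that
\begin{equation}\label{factor}
ZB=ET\ \text{ on }D_0\cap D_\infty,\qquad Z(\lambda)=I+Z_1\lambda^{-1}+\mathcal O(\lambda^{-2}),\quad\lambda\to\infty.
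\end{equation}

\begin{lem}\label{vanish}
Let $\mathbf a$ and $\mathbf b$ be row vectors, analytic on $D_\infty\cup\{\infty\}$ and on $D_0$ respectively. If $\mathbf aB=\mathbf bT$ on $D_0\cap D_\infty$ and $\mathbf a(\infty)=0$, then $\mathbf a=0$ and $\mathbf b=0$.
\end{lem}
\begin{proof}
Define $(f,g)$ as $\mathbf aBd_z^{-\sigma_3}$ on $D_\infty$ and as $\mathbf bTd_z^{-\sigma_3}=(b_1,b_1C+b_2)$ on $D_0$. By \eqref{jump}, $f$ is entire and $g$ is analytic off $[0,\infty)$ with $g_+-g_-=w_zf$. By \eqref{Clocal}, $g=\mathcal O(|\lambda|^{-1/2})$ at $0$. At infinity, \eqref{Binf} gives, uniformly in $\arg\lambda$,
\[
fd_z=\mathcal O\big(|\lambda|^{-3/4}\e^{\Re k}\big),\qquad g/d_z=\mathcal O\big(|\lambda|^{-3/4}\e^{-\Re k}\big),\qquad k=2(-\lambda)^{1/2},\quad\Re k\ge0.
\]
Both $|d_z|$ and $\Re k$ are invariant under $\lambda\mapsto\bar\lambda$, so $g(\lambda)\overline{f(\bar\lambda)}=\mathcal O(|\lambda|^{-3/2})$. Integrating this function over a keyhole contour around $[0,\infty)$, we get $\int_0^\infty|f|^2w_z\,\d y=0$. Thus $f=0$. Then $g$ is entire and of polynomial growth, and it tends to zero along the negative axis. So $g=0$.
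\end{proof}

\subsection{Orthogonal polynomials and compactness}
Let $\pi_n$ be the monic orthogonal polynomials for $\varrho(y):=w_z(y)\e^{-y/N}$ on $(0,\infty)$, and let $\gamma:=-2\pi\im/\int_0^\infty\pi_{N-1}^2\varrho\,\d y$. The Fokas-Its-Kitaev matrix, see e.g.\ \cite[Chapter 3]{D},
\begin{equation}\label{FIK}
X_z(\lambda):=\begin{bmatrix}\pi_N&\mathcal C[\pi_N\varrho]\\ \gamma\pi_{N-1}&\gamma\,\mathcal C[\pi_{N-1}\varrho]\end{bmatrix}=\Big(I+\frac{X_{z,1}}\lambda+\mathcal O(\lambda^{-2})\Big)\lambda^{N\sigma_3},\qquad\lambda\to\infty,
\end{equation}
has determinant one and jump $\big[\begin{smallmatrix}1&\varrho\\0&1\end{smallmatrix}\big]$ on $(0,\infty)$. The expansion is uniform in $\arg\lambda$, because the ray of integration can be rotated. All this applies to $z=0$ as well. Heine's formula $\pi_N(\lambda)=\langle\prod_j(\lambda-y_j)\rangle_z$ and \eqref{loop1} give
\begin{equation}\label{heine}
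X_{z,1}^{11}-X_{0,1}^{11}=Nu_N(z).
\end{equation}
Set
\begin{equation}\label{Phi}
\Phi_{N,z}:=L_NX_z\big(\e^{-\lambda/(2N)}d_z\big)^{\sigma_3},\qquad L_N:=\begin{bmatrix}-2\im(N+s)&2\im(N+2s)\\1&0\end{bmatrix}\Lambda_N,
\end{equation}
where $\Lambda_N$ is the invertible diagonal matrix of Lemma \ref{MH}, which depends on neither $z$ nor $\lambda$. That lemma is the Mehler-Heine limit for Laguerre polynomials in matrix form: it says that $\Phi_{N,0}\to B$. Now define
\[
Z_N:=\Phi_{N,z}\Phi_{N,0}^{-1}=L_NX_z\Big(1+\frac z\lambda\Big)^{\frac s2\sigma_3}X_0^{-1}L_N^{-1},\qquad E_N:=\Phi_{N,z}T^{-1}.
\]
Both $\Phi_{N,z}$ and $\Phi_{N,0}$ have jump $H$ on $(0,\infty)$. Hence $Z_N$ is analytic off $[-z,0]$, and $Z_N=I+Z_{N,1}\lambda^{-1}+\mathcal O(\lambda^{-2})$ with $L_N^{-1}Z_{N,1}L_N=X_{z,1}-X_{0,1}+\frac{sz}2\sigma_3$. By \eqref{heine}, the $(1,1)$-entry of this identity reads
\begin{equation}\label{uZ}
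-2\im(N+s)Z_{N,1}^{21}+Z_{N,1}^{22}=Nu_N(z)+\frac{sz}2.
\end{equation}
Each row of $E_N$ has the form $\e^{\lambda/(2N)}(f,\ \mathcal C[fw_z]-fC)$, where $f$ is a polynomial times $\e^{-\lambda/N}$. Since $(f(y)-f(\lambda))/(y-\lambda)$ is entire, $E_N$ is analytic on $D_0$.

\begin{lem}\label{montel}
Problem \eqref{factor} has a unique solution, and $u_N(z)\to-2\im Z_1^{21}$ as $N\to\infty$.
\end{lem}
\begin{proof}
Uniqueness follows from Lemma \ref{vanish}. On the annulus $D_0\cap D_\infty$ we have $E_N=Z_NR_N$, where $R_N:=\Phi_{N,0}T^{-1}$ is analytic and $R_N^{\pm1}\to(BT^{-1})^{\pm1}$ locally uniformly, by Lemma \ref{MH}. Let
\[
m_N:=\max_{|\lambda|=2z}\|Z_N(\lambda)\|\ge\|Z_N(\infty)\|=1.
\]
By the maximum principle, $Z_N/m_N$ is bounded on $|\lambda|\ge2z$ and $E_N/m_N$ is bounded on $|\lambda|\le2z$, uniformly in $N$. The relation $E_N=Z_NR_N$ then makes them locally bounded on all of $D_\infty\cup\{\infty\}$ and $D_0$ respectively. By Montel's theorem, every subsequence has a further subsequence along which $(Z_N,E_N,1)/m_N$ converges locally uniformly to some $(\widetilde Z,\widetilde E,\mu)$. The limit satisfies
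\[
\widetilde ZB=\widetilde ET,\qquad\widetilde Z(\infty)=\mu I,\qquad\max_{|\lambda|=2z}\|\widetilde Z(\lambda)\|=1.
\]
Lemma \ref{vanish} excludes $\mu=0$. So $(\widetilde Z,\widetilde E)/\mu$ solves \eqref{factor}, and it is the limit of $(Z_N,E_N)$ along the subsequence. By uniqueness the whole sequence converges. Thus $Z_{N,1}\to Z_1$, and it remains to divide \eqref{uZ} by $N$.
\end{proof}

\subsection{Identification with the model problem}
\begin{proof}[Proof of Proposition \ref{limit}]
Given $x>0$, put $z=\beta x^2/4$ and $\lambda=x^2\zeta/4$. Let $\Psi$ equal $ZB$ on $D_\infty$ and $ET$ on $D_0$. It is analytic off $[-z,\infty)$, and $\det Z=\det E=1$ by Liouville's theorem. With $\mathcal N$ from \eqref{Ndef} and $U$ from \eqref{Binf}, we claim that
\[
Q(\zeta):=x^{-\frac12\sigma_3}U^{-1}\Psi(\lambda)\mathcal N(\lambda)
\]
solves RHP \ref{model}.

The matrix $\Psi$ has jump $H$ on $(0,\infty)$ and inherits the jump $\e^{-\im\pi s\sigma_3}$ on $(-z,0)$ from $d_z^{\sigma_3}$. The factor $\mathcal N$ creates the jumps on $\Sigma_2$ and $\Sigma_4$, and $\mathcal N_-^{-1}H\mathcal N_+=\big[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big]$ on $\Sigma_3$. This gives conditions (1) and (2). Condition (3) is immediate from $\Psi=ET$. For (4), write
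\[
T=\begin{bmatrix}1&C-c\delta^2\\0&1\end{bmatrix}\delta^{\sigma_3}\begin{bmatrix}1&c\\0&1\end{bmatrix}\Big(\frac{d_z}\delta\Big)^{\sigma_3}.
\]
The first factor is analytic at $0$ by \eqref{Clocal}, and $\delta/\zeta^{s/2}$ is analytic and non-zero there. Moreover $d_z/\delta$ equals $1$ above the real axis and $\e^{\im\pi s}$ below it. So (4) holds. For (5), note that $k=2(-\lambda)^{1/2}=-\im x\zeta^{1/2}$ and
\[
x^{-\frac12\sigma_3}k^{\frac12\sigma_3}\begin{bmatrix}1&\im\\\im&1\end{bmatrix}=\zeta^{\frac14\sigma_3}\begin{bmatrix}1&1\\-1&1\end{bmatrix}\e^{-\im\frac\pi4\sigma_3},\qquad\arg\zeta\in(0,2\pi).
\]
Thus \eqref{Binf} and \eqref{factor} give \eqref{Qinf} with $Q_1=4x^{-2}x^{-\frac12\sigma_3}U^{-1}(Z_1U+B_1)x^{\frac12\sigma_3}$, which proves the claim. If $\widetilde Q$ is any solution, then $\widetilde QQ^{-1}$ is entire and tends to $I$, so $\widetilde Q=Q$. Finally, $U$ is upper triangular with unit diagonal, whence
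\[
-\frac{\im x}2\,Q_1^{21}=-2\im\big(Z_1^{21}+B_1^{21}\big)=\lim_{N\to\infty}u_N(z)+s^2-\frac1{16}
\]
by Lemma \ref{montel}. As $x=2\sqrt{z/\beta}$, this is the asserted limit.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{density}}

By Lemma \ref{winn}, $\phi_N(t)=\exp[\int_0^tv_N(z)\frac{\d z}z]$. Propositions \ref{bounds} and \ref{limit} and dominated convergence show that $v(z)/z$ is integrable on bounded intervals and that $\phi_N(t)\to\phi(t)>0$ for $t\ge0$. Since $\phi$ is continuous at $0$, L\'evy's theorem shows that $\Y_N$ converges in law to a symmetric random variable $\Y$ with characteristic function $\phi(|t|)$.

The formula $\phi_N(t)=\e^{-t/2}\langle\prod_j(1+t/y_j)^s\rangle_0$ extends $\phi_N$ analytically to $\Re t>0$. If $s\le0$, the average has modulus at most $1$. If $s>0$, its modulus is at most $W_N(|t|)/W_N(0)\le\e^{2s\sqrt{|t|}}$, by Proposition \ref{bounds}. By Vitali's theorem, $\phi$ extends analytically to $\Re t>0$, the convergence $\phi_N\to\phi$ is locally uniform there, and
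\begin{equation}\label{decay}
|\phi_N(t)|,\ |\phi(t)|\le\exp\Big(-\tfrac12\Re t+2\max\{s,0\}\sqrt{|t|}\Big),\qquad\Re t>0.
\end{equation}
We shall use the classical integral
\begin{equation}\label{cos}
|y|^a=\frac2\pi\,\Gamma(a+1)\sin\Big(\frac{\pi a}2\Big)\int_0^\infty\frac{1-\cos(ty)}{t^{a+1}}\,\d t,\qquad y\in\mathbb R,\quad0<\Re a<2.
\end{equation}

\begin{lem}\label{conv}
For $-\frac12<\Re h<s+\frac12$, the variable $|\Y|^{2h}$ is integrable and $\E|\Y_N|^{2h}\to\E|\Y|^{2h}$.
\end{lem}
\begin{proof}
By \eqref{decay}, the $\Y_N$ and $\Y$ have uniformly bounded densities. In particular $|\Y_N|^{2h}\to|\Y|^{2h}$ in law. The lemma follows by uniform integrability once we show that $\sup_N\E|\Y_N|^p<\infty$ for all $-1<p<2s+1$.

For $p\le0$ this follows from the bound on the densities. If $p>0$ and $s>0$, we may assume $p\ge1$. By (F2), $2\Y_N$ is the mean of $N$ diagonal entries with a fixed law whose $p$-th absolute moment is finite, and Jensen's inequality applies. If $p>0$ and $s\le0$, Proposition \ref{bounds} gives $1-\phi_N(t)\le-\ln\phi_N(t)=\mathcal O(t^{2s+1})$ on $[0,1]$, uniformly in $N$. Now use \eqref{cos} with $a=p$ and $y=\Y_N$.
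\end{proof}

The next lemma takes the place of the small $z$-expansion of $v$.

\begin{lem}\label{deriv}
Let $M\in\mathbb Z_{\ge0}$ and $2M<p<\min\{2M+2,2s+1\}$. Then $\phi^{(2M+1)}(t)$ is $\mathcal O(t^{p-2M-1})$ as $t\downarrow0$ and $\mathcal O(\e^{-t/4})$ as $t\to+\infty$.
\end{lem}
\begin{proof}
The second claim follows from \eqref{decay} and Cauchy's estimate. For the first, choose $q$ with $p<q<\min\{2M+2,2s+1\}$. The cosine differs from its Taylor polynomial of degree $2M$ by $\mathcal O(|y|^q)$ on $\mathbb R$, and $\E|\Y|^q<\infty$. So $\phi(t)-P(t)=\mathcal O(t^q)$ for $t>0$, with a polynomial $P$ of degree $2M$.

For $0<t\le1$ consider $r_t(\eta):=(\phi-P)(t\eta)$ on the disc $|\eta-1|<1$. There is a constant $K$ such that $|r_t|\le K$ on the disc, by \eqref{decay}, and $|r_t|\le Kt^q$ on the diameter $(0,2)$. In either half-disc, the harmonic measure of the diameter tends to $1$ as $\eta\to1$, so it exceeds $p/q$ in a fixed neighbourhood of $1$. There the two-constants theorem gives $|r_t|\le Kt^p$. By Cauchy's estimate, $t^{2M+1}\phi^{(2M+1)}(t)=r_t^{(2M+1)}(1)=\mathcal O(t^p)$.
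\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Unique solvability is part of Proposition \ref{limit}. Since $\phi_N\to\phi$ locally uniformly in $\Re t>0$ and $\phi>0$ on $(0,\infty)$, the functions $v_N=z\phi_N'/\phi_N$ converge on $(0,\infty)$, with all derivatives, to $z\phi'/\phi$. Hence $v=z\phi'/\phi$ is real analytic, and \eqref{PIII} is the limit of (F3).

By \eqref{reduce}, (F1) and Lemma \ref{conv}, the limit $F(s,h)$ exists and equals $\frac{G^2(1+s)}{G(1+2s)}\E|\Y|^{2h}$. For $h\in\mathbb Z_{\ge0}$ we have $\E\Y^{2h}=(-1)^h\phi^{(2h)}(0)$, which is the first case of \eqref{formula}.

Now fix an integer $0\le M<s+\frac12$ and put $h_M:=\min\{M+1,s+\frac12\}$. Let first $M<\Re h<h_M$, and set $a:=2h-2M$ and
\[
\chi(t):=\E\big[\Y^{2M}(1-\cos t\Y)\big]=\E\Y^{2M}-(-1)^M\phi^{(2M)}(t).
\]
The function $\chi$ is bounded, and $\chi(t)=\mathcal O(t^{p-2M})$ for $2\Re h<p<2h_M$. So \eqref{cos}, Fubini's theorem and an integration by parts without boundary terms give
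\[
\E|\Y|^{2h}=\frac2\pi\Gamma(a+1)\sin\Big(\frac{\pi a}2\Big)\int_0^\infty\frac{\chi(t)}{t^{a+1}}\,\d t=-\frac2\pi\sin(\pi h)\,\Gamma(2h-2M)\int_0^\infty\phi^{(2M+1)}(t)\frac{\d t}{t^{2h-2M}}.
\]
By Lemma \ref{deriv}, the last integral converges absolutely and is analytic in the half-plane $\Re h<h_M$. The factor in front of it is analytic for $\Re h>M-\frac12$, the singularity at $h=M$ being removable. The left-hand side is analytic for $-\frac12<\Re h<s+\frac12$. The identity therefore holds for $M-\frac12<\Re h<h_M$, which covers the second case of \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
The variable $\mathsf X(s)$ is the limit in law of $\frac1N\sum_jx_j$, see \cite{BO,Qiu}, so it has the law of $2\Y$. By \eqref{decay} it has the density $x\mapsto\frac1\pi\int_0^\infty\cos(xt)\phi(2t)\,\d t$, which is bounded on $\mathbb R$ and analytic for $|\Im x|<1$.
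\end{proof}

\appendix
\section{The Painlev\'e-III model problem}
We restate \cite[RHP A.1]{BW}. In this appendix, $\arg\zeta$ and $\arg(\zeta+\beta)$ lie in $(0,2\pi)$. Let $\Sigma_1:=(-\beta,0)$, and let $\Sigma_2,\Sigma_3,\Sigma_4$ be the open rays from the origin in the directions $\e^{5\pi\im/3},1,\e^{\pi\im/3}$, oriented outwards. Put
\begin{equation}\label{Ndef}
\mathcal N(\zeta):=\begin{bmatrix}1&0\\-\omega^{-1}&1\end{bmatrix}\ \text{ if }\arg\zeta<\frac\pi3,\qquad\mathcal N(\zeta):=\begin{bmatrix}1&0\\\omega&1\end{bmatrix}\ \text{ if }\arg\zeta>\frac{5\pi}3,\qquad\mathcal N(\zeta):=I\ \text{ otherwise},
\end{equation}
\begin{equation}\label{cdef}
c(\zeta):=\begin{cases}\dfrac{\im\,\e^{\im\pi s}}{2\sin(\pi s)}=\dfrac\omega{1-\omega},&s\notin\mathbb Z,\\[2ex]\dfrac\im{2\pi}\ln\zeta,&s\in\mathbb Z,\end{cases}\qquad
\mathcal M(\zeta):=\begin{bmatrix}1&c(\zeta)\\0&1\end{bmatrix}\times\begin{cases}\mathcal N(\zeta),&\Im\zeta>0,\\\e^{\im\pi s\sigma_3}\mathcal N(\zeta),&\Im\zeta<0.\end{cases}
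\end{equation}

\begin{problem}\label{model}
Given $x,\beta>0$ and $s>-\frac12$, find $Q(\zeta)\in\mathbb C^{2\times2}$ such that:
\begin{enumerate}
\item $Q$ is analytic off the closure of $\Sigma_1\cup\dots\cup\Sigma_4$, with continuous boundary values on each $\Sigma_j$.
\item On $\Sigma_1,\Sigma_2,\Sigma_3,\Sigma_4$ we have $Q_+=Q_-G_Q$, where $G_Q$ equals, in this order,
\[
\e^{-\im\pi s\sigma_3},\qquad\begin{bmatrix}1&0\\\omega&1\end{bmatrix},\qquad\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad\begin{bmatrix}1&0\\\omega^{-1}&1\end{bmatrix}.
\]
\item $Q(\zeta)(\zeta+\beta)^{-\frac s2\sigma_3}$ extends to an invertible analytic function near $\zeta=-\beta$.
\item $Q(\zeta)\mathcal M(\zeta)^{-1}\zeta^{-\frac s2\sigma_3}$ extends to an invertible analytic function near $\zeta=0$.
\item As $\zeta\to\infty$,
\begin{equation}\label{Qinf}
Q(\zeta)=\Big(I+\frac{Q_1(x,s)}\zeta+\frac{Q_2(x,s)}{\zeta^2}+\mathcal O(\zeta^{-3})\Big)\zeta^{\frac14\sigma_3}\frac1{\sqrt2}\begin{bmatrix}1&1\\-1&1\end{bmatrix}\e^{-\im\frac\pi4\sigma_3}\e^{-\im x\zeta^{1/2}\sigma_3}.
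\end{equation}
\end{enumerate}
\end{problem}

\section{The Bessel matrix}
This appendix records classical facts in our normalisation; compare \cite{KMVV}. With $\nu:=2s$ and $k:=2(-\lambda)^{1/2}$, let
\begin{equation}\label{Bdef}
B(\lambda):=\begin{bmatrix}-\im k\,\partial_k\mathbf r\\\mathbf r\end{bmatrix},\qquad\mathbf r:=\Big(\im\sqrt\pi\,I_\nu(k),\ \frac1{\sqrt\pi}K_\nu(k)\Big),\qquad\lambda\in\mathbb C\setminus[0,\infty).
\end{equation}

\begin{lem}
We have $\det B=1$, and $B_+=B_-H$ on $(0,\infty)$. As $\lambda\to\infty$, uniformly in $\arg\lambda$,
\begin{equation}\label{Binf}
B(\lambda)\mathcal N(\lambda)=\Big(U+\frac{B_1}\lambda+\frac{B_2}{\lambda^2}+\mathcal O(\lambda^{-3})\Big)k^{\frac12\sigma_3}\frac1{\sqrt2}\begin{bmatrix}1&\im\\\im&1\end{bmatrix}\e^{k\sigma_3},
\end{equation}
where $U$ is upper triangular with unit diagonal and $B_1^{21}=\frac\im{32}(16s^2-1)$.
\end{lem}
\begin{proof}
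The determinant is the Wronskian $k(I_\nu'K_\nu-I_\nu K_\nu')=1$. The jump follows from the continuation formul\ae\ \cite[\S10.34]{NIST}
\[
I_\nu(k\e^{\pm\im\pi})=\omega^{\pm1}I_\nu(k),\qquad K_\nu(k\e^{\pm\im\pi})=\omega^{\mp1}K_\nu(k)\mp\im\pi I_\nu(k).
\]
They also show that $(B\mathcal N)^{21}=\mp\pi^{-1/2}K_\nu(k\e^{\pm\im\pi})$ where $\mathcal N\ne I$ and $\pm\Im\lambda>0$. So in every sector Hankel's expansions \cite[\S10.40]{NIST} give
\[
B\mathcal N\sim k^{\frac12\sigma_3}\frac1{\sqrt2}\begin{bmatrix}\mathsf b(-k)&\im\,\mathsf b(k)\\\im\,\mathsf a(-k)&\mathsf a(k)\end{bmatrix}\e^{k\sigma_3}
=\begin{bmatrix}\mathsf b_{\rm even}&\im k\,\mathsf b_{\rm odd}\\-\im k^{-1}\mathsf a_{\rm odd}&\mathsf a_{\rm even}\end{bmatrix}k^{\frac12\sigma_3}\frac1{\sqrt2}\begin{bmatrix}1&\im\\\im&1\end{bmatrix}\e^{k\sigma_3}.
\]
Here $\mathsf a(k)=1+\frac{4\nu^2-1}{8k}+\cdots$ and $\mathsf b=\mathsf a+\mathsf a/(2k)-\mathsf a'$ are formal series in $1/k$, split into even and odd parts. The first factor on the right is a series in $k^{-2}=-1/(4\lambda)$, from which $U$ and $B_1^{21}$ are read off.
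\end{proof}

\begin{lem}\label{MH}
There are constant invertible diagonal matrices $\Lambda_N$ such that $\Phi_{N,0}$, defined in \eqref{Phi}, converges to $B$ uniformly on $\{\epsilon\le|\lambda|\le1/\epsilon\}\setminus(0,\infty)$ for every $\epsilon>0$.
\end{lem}
\begin{proof}
Let $\ell_n$ be the Laguerre polynomials for the weight $\rho(y):=y^\nu\e^{-y}$, in their standard normalisation, and let $q_n:=\mathcal C[\ell_n\rho]$. With $\eta:=\lambda/N$, put
\[
\mathbf r_n:=\im\sqrt\pi\,\big(N^{-\nu}\ell_n(\eta),\ q_n(\eta)\big)\big(\e^{-\eta/2}(-\lambda)^s\big)^{\sigma_3},\qquad\mathbf p_N:=(N+s)\mathbf r_N-(N+2s)\mathbf r_{N-1}.
\]
By \eqref{FIK} we can choose $\Lambda_N$ so that $\Lambda_NX_0(\e^{-\eta/2}d_0)^{\sigma_3}$ has rows $\mathbf r_N,\mathbf r_{N-1}$. Then $\Phi_{N,0}$ has rows $-2\im\mathbf p_N,\mathbf r_N$.

The Laguerre polynomials and their Cauchy transforms satisfy
\begin{align*}
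\eta\ell_N'&=N\ell_N-(N+\nu)\ell_{N-1},&\eta\ell_{N-1}'&=N\ell_N-(N+\nu-\eta)\ell_{N-1},\\
\eta q_N'&=(N+\nu-\eta)q_N-(N+\nu)q_{N-1},&\eta q_{N-1}'&=Nq_N-Nq_{N-1}.
\end{align*}
The first line is \cite[(5.1.14)]{Sz}. The second follows from it, because $\eta\partial_\eta$ commutes with $\mathcal C$ and $\int_0^\infty\ell_N\rho\,\d y=0$. In terms of $\mathbf r_N$ and $\mathbf p_N$ these relations read
\begin{equation}\label{ode}
\lambda\partial_\lambda\mathbf r_N=\mathbf p_N-\frac\lambda{2N}\mathbf r_N,\qquad\lambda\partial_\lambda\mathbf p_N=\Big(s^2-\lambda-\frac{s\lambda}N\Big)\mathbf r_N+\frac\lambda{2N}\mathbf p_N.
\end{equation}

Locally uniformly in $\Re\lambda<0$, we have $N^{-\nu}\ell_N(\eta)\to(-\lambda)^{-s}I_\nu(k)$ by the Mehler-Heine formula \cite[Theorem 8.1.3]{Sz}. In the same sense, Rodrigues' formula and $N$ integrations by parts give
\[
2\pi\im\,q_N(\eta)=\int_0^\infty y^{\nu-1}\e^{-y}\Big(1-\frac\lambda{Ny}\Big)^{-N-1}\d y\longrightarrow\int_0^\infty y^{\nu-1}\e^{-y+\lambda/y}\,\d y=2(-\lambda)^sK_\nu(k),
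\]
the integrand being dominated by $\rho(y)/|\Re\lambda|$. Hence $\mathbf r_N\to\mathbf r$ in this half-plane, and $\mathbf p_N\to\lambda\partial_\lambda\mathbf r=\frac12k\partial_k\mathbf r$ by \eqref{ode}. That is, $\Phi_{N,0}\to B$ for $\Re\lambda<0$. The coefficients of the linear system \eqref{ode} converge locally uniformly on $\mathbb C\setminus\{0\}$. So the convergence extends to compact subsets of the universal cover of $\mathbb C\setminus\{0\}$, which proves the lemma.
\end{proof}

\end{document}
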